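\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\Fb}{\overline{F}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Sharp error terms in the operator renewal theorem for all tail exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the operator renewal theorem of Sarig and Gou\"ezel from tails
$O(1/n^\beta)$ with $\beta>1$ to all $\beta>0$, assuming neither regular
variation nor a lower bound on the tails. When the first return operators are
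dominated by the return probabilities, the operator renewal sequence differs
from the scalar one by $O(1/n^\beta)$ if $\beta\geq1$, and by
$o(1/n^{\beta/(2-\beta)})$ if $\beta<1$. On functions with zero average, the
rate is $O(1/n^\beta)$ for every $\beta$. Examples of Markov maps show that
none of these estimates can be improved. We also give bounds which hold for
an arbitrary return time distribution.
\end{abstract}

\section{Statement of results}

Sarig \cite{sarig} introduced renewal sequences of operators in order to
bound correlations from below. His theorem, in the form later given to it by
Gou\"ezel \cite{gouezel}, describes such a sequence when the tails of the first
return operators are $O(1/n^\beta)$ for some $\beta>1$. In the range
$\beta\leq1$, which contains systems with infinite invariant measure, the
theory of Melbourne and Terhesiu \cite{MT} asks for much more than an upper
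bound: the tails have to be regularly varying. In this article we determine
exactly what the upper bound gives by itself, for every $\beta>0$.

We write $\D$ for the open unit disc. Our main result is the following.

\begin{thm}\label{main}
Let $T_n$ and $R_n$ be bounded operators on a complex Banach space $\boL$, with
$\sum\norm{R_n}<\infty$, and let $R(z)=\sum_{n\geq1}R_nz^n$. Assume:
\begin{enumerate}
\item \textbf{Renewal equation:} $T(z):=\sum_{n\geq0}T_nz^n=(I-R(z))^{-1}$ on $\D$.
\item \textbf{Spectral gap:} $R(1)$ has a simple isolated eigenvalue at $1$.
We denote its eigenprojection by $P$, put $Q=I-P$, and define numbers $f_n$ by
$PR_nP=f_nP$.
\item \textbf{Aperiodicity:} $I-R(z)$ is invertible on $\overline\D\setminus\{1\}$.
\item \textbf{Domination:} $f_n\geq0$ and $\norm{R_n}\leq Cf_n$ for some $C$ and all $n$.
\end{enumerate}
Let $u_n$ be the scalar renewal sequence, $\sum u_nz^n=(1-\sum f_nz^n)^{-1}$.
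If $\sum_{k>n}\norm{R_k}=O(1/n^\beta)$ for some $\beta>0$, then
\[
T_n=u_nP+E_n,\qquad
\norm{E_n}=\begin{cases}
O(1/n^\beta)&\text{if }\beta\geq1,\\
o(1/n^{\beta/(2-\beta)})&\text{if }0<\beta<1.
\end{cases}
\]
Moreover, $\norm{T_nQ}+\norm{QT_n}=O(1/n^\beta)$ for every $\beta>0$.
\end{thm}

Hypotheses 1--3 are those of \cite[Theorem 1.1]{gouezel}. Hypothesis 4 takes the
place of the condition $PR'(1)P\neq0$ used there, which need not make sense for
$\beta\leq1$. It is hypothesis (H1) of \cite{MT}, and it holds for all the Markov
maps of \cite{gouezel}. It cannot be dropped for any $\beta<1$ (Section
\ref{sec_nodom}), while for $\beta>1$ one can do without it (Theorem
\ref{trunc}(b)).

The new range is $\beta\leq1$. For $\beta>1$, the expansion in
\cite[Theorem 5.4]{gouezel} involves only the numbers $f_k$ and has an error
$O(1/n^\beta)$, so it already gives the conclusion. For tails of the form
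$\ell(n)/n^\beta$ with $\ell$ slowly varying, Melbourne and Terhesiu
\cite[Theorems 2.1 and 2.2]{MT} found the leading term of $T_n$ when
$1/2<\beta\leq1$. They also obtained the bound $O(\ell(n)/n^\beta)$ for $T_n$
when $\beta<1/2$, and for $T_nQ$ when $\beta<1$. Gou\"ezel \cite{gouezel11}
found the leading term for all $\beta<1$ under an additional pointwise bound
on $f_n$. Terhesiu \cite{T15,T16} obtained higher order terms, parallel to those
of scalar renewal sequences, for tails with a sufficiently precise expansion.
We do not study the scalar sequence $u_n$ here. For regularly varying tails,
see \cite{CD,doney}.

One could hope for an error $O(1/n^\beta)$ for all $\beta$. This is false, and
every estimate in Theorem \ref{main} is optimal.

\begin{thm}\label{optimal}
There are renewal sequences of operators, coming from Markov maps and
satisfying the hypotheses of Theorem \ref{main}, with the following behavior.
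\begin{enumerate}
\item Given $\beta>0$, one can have
$\limsup n^\beta\min(\norm{E_n},\norm{T_nQ},\norm{QT_n})>0$.
\item Given $0<\beta<1$ and a positive sequence $\delta_n\to0$, one can have
$\norm{E_n}\geq\delta_n/n^{\beta/(2-\beta)}$ for infinitely many $n$.
\end{enumerate}
\end{thm}

Theorem \ref{main} follows from two more general estimates. The first one makes
no assumption at all on the tails. Note that $\sum f_k=1$, and put
$\Fb(n)=\sum_{k>n}f_k$. When the $f_k$ are nonnegative, put also
\[
\mu(n)=\max\Bigl(1,\sum_{k\leq n}kf_k\Bigr),\qquad
m(n)=\sum_kf_k\min(k,n),\qquad \epsilon_n=\frac{m(n)}n,
\]
\[
\Gamma_n=\sup_{k\geq1}\ \min\left(\frac{m(k)}{\mu(k)^2},\frac1{k\epsilon_n}\right).
\]
Then $1\leq\mu(n)\leq m(n)\leq n$, the sequence $\epsilon_n$ is nonincreasing
and tends to $0$, and $\Gamma_n$ is nondecreasing with
$1\leq\Gamma_n\leq\epsilon_n^{-1/2}$.

\begin{thm}\label{general}
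Under Hypotheses 1--4, there is $C$ such that, for all $n\geq1$,
\[
\norm{T_nQ}+\norm{QT_n}\leq C\,\frac{\mu(n)}n,\qquad
\norm{T_n-u_nP}\leq C\,\Gamma_n\frac{\mu(n)}n\leq C\sqrt{\frac{\mu(n)}n}.
\]
\end{thm}

These bounds never go below $1/n$. The second estimate does, and it requires no
termwise domination.

\begin{thm}\label{trunc}
Assume Hypotheses 1--3.

\emph{(a)} If $f_n\geq0$ for all $n$, $\gcd\{n:f_n>0\}=1$ and
$\sum_k\norm{R_k}\min(k,n)=O(\mu(n))$, then there are $C,c>0$ such that
\[
\norm{T_n-u_nP}\leq C\sum_{k\geq1}\norm{R_k}e^{-cn/k}.
\]

\emph{(b)} Suppose instead that $\sum k\norm{R_k}<\infty$ and
$\mu_\infty:=\sum kf_k\neq0$, the $f_k$ being arbitrary complex numbers. Fix $L$
with $\sum_{j>L}|\Fb(j)|\leq|\mu_\infty|/8$. Then the same bound holds with $u_n$
replaced by the $n$-th coefficient of
\[
(1-z)^{-1}\Bigl(\mu_\infty-\sum_{j>L}\Fb(j)(1-z^j)\Bigr)^{-1}.
\]
\end{thm}

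Under domination, the assumptions of (a) reduce to $n\Fb(n)=O(\mu(n))$. This
holds for instance if $\Fb(n)\asymp1/n^\beta$ for some $\beta>0$, and the error
is then $O(1/n^\beta)$. The exponent $\beta/(2-\beta)$ is therefore due to
irregular tails. The assumptions of (b) are weaker than those of
\cite[Theorem 1.1]{gouezel}. For tails dominated by a summable convolutive
sequence, stretched exponentials for example, see also \cite{thesis}.

For Markov maps, these theorems estimate the correlations of functions
supported in the inducing set, whether the invariant measure is finite or not
(Corollary \ref{cor_markov}).

The difficulty with an irregular distribution is that $(1-z)/(1-\sum f_nz^n)$
can be unbounded on $\D$. This was shown by Ibragimov and studied further by
Gomilko and Tomilov, see \cite{GT}. We handle it by integral estimates, which
come from the positivity of $\Ree\sum u_nz^n$. Three other ingredients are
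borrowed. Comparing coefficients in the derivative of an inverse is a classical
device, used in \cite[Lemma 4.5]{gouezel}. Estimating this derivative on circles
inside $\D$ is the approach of \cite{T15}. The truncation of the return time
comes from \cite{melbourne,MT14}; we apply it at all dyadic levels and compare
consecutive ones.

Sections \ref{sec_prelim} to \ref{sec_proof} contain the proofs of the abstract
estimates. Section \ref{sec_markov} applies them to Markov maps, and Section
\ref{sec_examples} constructs the examples.

\section{Preliminary results}\label{sec_prelim}

The letters $C,c$ denote positive constants which may change from line to line.
Unless otherwise stated, they depend only on the sequence $(R_n)$.

\subsection{Coefficients of power series}

For $n\geq1$, write
$\av{G}_n=\frac1{2\pi}\int_0^{2\pi}G(e^{-1/n+i\theta})\dd\theta$. If
$\Phi(z)=\sum\Phi_nz^n$ is holomorphic on $\D$ with values in a Banach space,
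Cauchy's formula for $\Phi'$ gives
\begin{equation}\label{cauchy}
\norm{\Phi_n}\leq\frac en\av{\norm{\Phi'}}_n.
\end{equation}
Since $ke^{-k/n}\leq\min(k,n)$, we also have
\begin{equation}\label{derivative}
\norm{R'(z)}\leq e\sum_k\norm{R_k}\min(k,n)\qquad\text{for }|z|=e^{-1/n}.
\end{equation}

\subsection{Inversion near $R(1)$}

\begin{lem}\label{schur}
Under Hypothesis 2, there are $c_0,C>0$ with the following property. Let $B$ be
an operator, and define $w$ by $P(I-B)P=wP$. If $\norm{B-R(1)}\leq\delta$ and
$0<\delta^2\leq c_0|w|$, then $X=(I-B)^{-1}$ exists and
\[
\norm X\leq\frac C{|w|},\qquad \norm{XQ}+\norm{QX}\leq\frac{C\delta}{|w|},\qquad
\norm{X-\frac Pw}\leq\frac{C\delta^2}{|w|^2}.
\]
\end{lem}
\begin{proof}
As $wP=P(R(1)-B)P$, we have $|w|\leq\norm P\delta$, whence
$\delta\leq c_0\norm P$. In the decomposition $\boL=P\boL\oplus Q\boL$, write
$I-B=\left(\begin{smallmatrix}w&B_1\\B_2&D\end{smallmatrix}\right)$. The blocks
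$B_1,B_2$ are $O(\delta)$, and $D$ is within $O(\delta)$ of the invertible
operator $(I-R(1))|_{Q\boL}$. If $c_0$ is small, then $\norm{D^{-1}}\leq C$, and
the scalar $h=B_1D^{-1}B_2$ satisfies $|h|\leq C\delta^2\leq|w|/2$. With
$t=1/(w-h)$, the Schur complement formula gives
\[
X=\begin{pmatrix}t&-tB_1D^{-1}\\-tD^{-1}B_2&D^{-1}+tD^{-1}B_2B_1D^{-1}\end{pmatrix}.
\]
Here $|t|\leq2/|w|$ and $|t-1/w|\leq C\delta^2/|w|^2$. The off-diagonal blocks are
$O(\delta/|w|)$ and the last block is $O(1)$. The lemma follows, since $\delta$
is bounded above and $\delta/|w|$ is bounded below.
\end{proof}

\subsection{Generating functions of probability distributions}

Let $(f_k)_{k\geq1}$ be a probability distribution. For $z\in\overline\D$, put
\[
f(z)=\sum f_kz^k,\qquad w=1-f,\qquad U=1/w,\qquad \rho(z)=\sum f_k|1-z^k|.
\]
Thus $|w|\leq\rho\leq2$ and $\Ree U=|U|^2\Ree w$. For an integer $N\geq1$, put
\[
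A_N=\Bigl\{z\in\overline\D:\frac1{4N}<|1-z|\leq\frac1{2N}\Bigr\},\qquad
\Lambda_N=\frac{Nm(N)}{\mu(N)^2}.
\]

\begin{lem}\label{pointwise}
There is an absolute constant $C$ such that, if $\Fb(N)\leq1/2$, then on $A_N$
\begin{equation}\label{key}
\rho+\frac{\mu(N)}N\leq C\left(|w|+\sqrt{\epsilon_N\Ree w}\right).
\end{equation}
Moreover, $\rho^2\leq C\epsilon_N|w|$ and $|U|\leq C\Lambda_N$ on $A_N$.
\end{lem}
\begin{proof}
For $|\zeta|\leq1$ we have $|1-\zeta|^2\leq2\Ree(1-\zeta)$. Since
$\Fb(N)\leq\epsilon_N$, the Cauchy--Schwarz inequality gives
\[
\rho_+:=\sum_{k>N}f_k|1-z^k|\leq\sqrt{2\epsilon_N\Ree w}.
\]
Put $\rho_-=|1-z|\sum_{k\leq N}kf_k$. Then $\rho\leq\rho_-+\rho_+$. Also
$\rho_-\geq\mu(N)/(8N)$, because $\sum_{k\leq N}kf_k\geq1/2$. For $i<N$ we have
$|z^i-1|\leq1/2$, so $\Ree z^i\geq1/2$. Consequently,
\[
\frac{\rho_-}2\leq\Bigl|(1-z)\sum_{k\leq N}f_k\sum_{i=0}^{k-1}z^i\Bigr|
=\Bigl|\sum_{k\leq N}f_k(1-z^k)\Bigr|\leq|w|+\rho_+.
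\]
This proves \eqref{key}. On $A_N$ we have
$|w|\leq\sum f_k\min(2,k/N)\leq2\epsilon_N$, so the right side of \eqref{key}
is at most $C\sqrt{\epsilon_N|w|}$. Squaring gives the other two assertions.
\end{proof}

\begin{lem}\label{poisson}
On the circle $|z|=e^{-1/n}$, we have $\Ree w\geq\epsilon_n/2$. Moreover, for
all $n,N\geq1$,
\[
\av{|U|^2}_n\leq\frac2{\epsilon_n},\qquad \av{1_{A_N}\Ree U}_n\leq\frac{16}{m(N)}.
\]
\end{lem}
\begin{proof}
Let $r=e^{-1/n}$. As $1-e^{-x}\geq\frac12\min(x,1)$, we get
$\Ree w\geq1-f(r)\geq\epsilon_n/2$ on the circle. The function $\Ree U$ is
positive and harmonic on $\D$, so
$\frac{\epsilon_n}2\av{|U|^2}_n\leq\av{\Ree U}_n=U(0)=1$.

Let $s=e^{-1/N}$. By Poisson's formula,
\[
\frac1{2\pi}\int_0^{2\pi}\frac{1-s^2}{|e^{i\theta}-s|^2}\Ree U(re^{i\theta})\dd\theta
=U(rs)\leq U(s)\leq\frac2{\epsilon_N}.
\]
If $z=re^{i\theta}\in A_N$, then $|e^{i\theta}-s|\leq2|1-z|+1-s\leq2/N$. As
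$1-s^2\geq1/(2N)$, the kernel is at least $N/8$ at such points.
\end{proof}

\section{The main lemma}

Assume now that $\gcd\{k:f_k>0\}=1$, so that $w$ does not vanish on
$\overline\D\setminus\{1\}$. This is automatic under Hypotheses 1--4: if the gcd
were $d>1$, domination would give $R(e^{2i\pi/d})=R(1)$, contradicting
Hypotheses 2 and 3.

Fix a power of two $N_0$ with $\Fb(N_0)\leq1/2$. Until the end of Section
\ref{sec_proof}, $N$ ranges over the powers of two which are at least $N_0$. The
sets $A_N$ and the compact set $A_*=\{z\in\overline\D:|1-z|\geq1/(2N_0)\}$ cover
$\overline\D\setminus\{1\}$.

\begin{lem}[Main Lemma]\label{mainlemma}
There is $C$ such that, for all $n\geq1$,
\[
\epsilon_n\av{\rho|U|^3}_n\leq C,\qquad \epsilon_n\av{\rho^2|U|^4}_n\leq C\Gamma_n.
\]
\end{lem}
\begin{proof}
On $A_*$ both integrands are bounded, so this set contributes $O(1)$. On the
part of the circle $|z|=e^{-1/n}$ lying in $A_N$, Lemmas \ref{pointwise} and
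\ref{poisson} give
\begin{equation}\label{supU}
|U|\leq C\min(\Lambda_N,1/\epsilon_n).
\end{equation}

\emph{Step 1: the first estimate.}
By \eqref{key} and the inequality $\epsilon_n\leq2\Ree w$, we have on $A_N$
\[
\epsilon_n\rho|U|^3\leq C\epsilon_n|U|^2+C\sqrt{\epsilon_n\epsilon_N}\,|U|\Ree U.
\]
By Lemma \ref{poisson}, the mean of the first term over the whole circle is
bounded. By the same lemma and \eqref{supU}, the second term contributes on
$A_N$ at most
\[
C\frac{\sqrt{\epsilon_n\epsilon_N}}{m(N)}\min(\Lambda_N,1/\epsilon_n)
=\frac C{\mu(N)}\min\bigl(x_N^{1/2},x_N^{-1/2}\bigr),\qquad x_N=\epsilon_n\Lambda_N.
\]
Group the values of $N$ according to the integer $i\geq0$ for which
$2^i\leq\mu(N)<2^{i+1}$. If $N<N'$ are in the same group, then
$x_{N'}/x_N\geq N'/(4N)$, because $m$ is nondecreasing. Each interval
$[2^l,2^{l+1})$, $l\in\mathbb Z$, therefore contains $x_N$ for at most three
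members of the group. Hence the group contributes at most
$C2^{-i}\sum_l2^{-|l|/2}$, which is summable in $i$.

\emph{Step 2: the second estimate.}
Squaring \eqref{key}, we have on $A_N$
\[
\epsilon_n\rho^2|U|^4\leq C\epsilon_n|U|^2+C\epsilon_n\epsilon_N|U|^2\Ree U.
\]
The first term contributes $O(1)$ in total, and $\Gamma_n\geq1$. By definition of
$\Gamma_n$, we have $\min(\Lambda_N,1/\epsilon_n)\leq N\Gamma_n$. So the second term
contributes on $A_N$ at most
\[
\frac{C\epsilon_n}N\min(N\Gamma_n,1/\epsilon_n)^2
=C\Gamma_n\min\left(N\epsilon_n\Gamma_n,\frac1{N\epsilon_n\Gamma_n}\right).
\]
The sum of these quantities over powers of two is at most $C\Gamma_n$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

We prove Theorems \ref{general} and \ref{trunc}, and then deduce Theorem
\ref{main}. Write $V=UP$ and $E=T-V=\sum E_nz^n$. Since $PR'P=f'P$, the functions
$T$ and $V$ solve the same differential equation:
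\begin{equation}\label{ode}
T'=TR'T,\qquad V'=VR'V.
\end{equation}

\subsection{Arbitrary tails}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Step 1: on $\D$, we have}
\begin{equation}\label{bounds}
\norm T\leq C|U|,\qquad\norm{TQ}+\norm{QT}\leq C\rho|U|,\qquad\norm E\leq C\rho^2|U|^2.
\end{equation}
By domination, $\norm{R(z)-R(1)}\leq C\rho(z)$. By Lemma \ref{pointwise},
$\rho^2/|w|\to0$ as $z\to1$. So Lemma \ref{schur} gives \eqref{bounds} in a
neighborhood of $1$. Outside this neighborhood, $T$ and $U$ are bounded by
aperiodicity and compactness, while $|U|\geq1/2$ and $\rho|U|\geq1$.

\emph{Step 2: for $H\in\Hom(\boL,\boL)$, the coefficients of $\Phi^H=THT-VHV$
satisfy, for $0\leq j\leq n$,}
\begin{equation}\label{phi}
\norm{\Phi^H_j}\leq C\Gamma_n\norm H,\qquad
\norm{\Phi^H_jQ}+\norm{Q\Phi^H_j}\leq C\norm H.
\end{equation}
This is clear for $\Phi_0^H=H-PHP$. By \eqref{ode},
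\begin{equation}\label{phiprime}
(\Phi^H)'=(TR'THT-VR'VHV)+(THTR'T-VHVR'V).
\end{equation}
Replacing the factors $T$ by $V$ one at a time and using \eqref{bounds}, we get
\[
\norm{(\Phi^H)'}\leq C\norm H\norm{R'}\norm E|U|^2\leq C\norm H\norm{R'}\rho^2|U|^4.
\]
If we multiply \eqref{phiprime} by $Q$ on either side, the terms containing $V$
vanish. Hence
\[
\norm{(\Phi^H)'Q}+\norm{Q(\Phi^H)'}\leq C\norm H\norm{R'}\rho|U|^3.
\]
On $|z|=e^{-1/j}$, domination and \eqref{derivative} give
$\norm{R'}\leq Cj\epsilon_j$. Now \eqref{phi} follows from \eqref{cauchy}, the Main
Lemma and $\Gamma_j\leq\Gamma_n$.

\emph{Step 3: conclusion.}
By \eqref{ode}, $zE'(z)=\sum_kkz^k\Phi^{R_k}(z)$. Comparing coefficients,
\[
nE_n=\sum_{k=1}^nk\,\Phi^{R_k}_{n-k}.
\]
We have $\sum_{k\leq n}k\norm{R_k}\leq C\mu(n)$, $E_nQ=T_nQ$ and $QE_n=QT_n$, so
\eqref{phi} gives the theorem. Its last inequality holds because
$\Gamma_n\leq\epsilon_n^{-1/2}\leq(\mu(n)/n)^{-1/2}$.
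\end{proof}

\subsection{Truncation at all scales}

\begin{proof}[Proof of Theorem \ref{trunc}(a)]
Define $m(x)=\sum f_k\min(k,x)$ for real $x>0$. The assumption and the
inequality $f_k\leq\norm P\norm{R_k}$ give
\begin{equation}\label{regular}
\sum_k\norm{R_k}\min(k,x)\leq Cm(x),\qquad m(n)\leq C\mu(n).
\end{equation}
The first inequality extends from integers to real $x$ because both sides are
affine between consecutive integers. For $K$ a power of two, put
\[
R^K(z)=\sum_kR_kz^{\min(k,K)},\qquad w^K(z)=1-\sum_kf_kz^{\min(k,K)},
\]
and define $T^K,U^K,V^K,E^K$ accordingly (the superscript is an index). Note
that $R^K(1)=R(1)$. All constants below are independent of $K$. Put
\[
\sigma_K(z)=\sum_kf_k\min\bigl(k|1-z|,K|1-z|,1\bigr).
\]
This is a concave nondecreasing function of $|1-z|$, and it tends to $0$ as
$z\to1$, uniformly in $K$. Also $\min(|1-z|,1)\leq\sigma_K\leq1$ and
$\sigma_K\leq\sigma_{2K}\leq2\sigma_K$. For $|z|\leq e^{1/K}$ and $j\leq K$, we have
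$|1-z^j|\leq4\min(j|1-z|,1)$. With \eqref{regular}, this gives on that disc
\begin{equation}\label{upper}
|w^K|\leq4\sigma_K,\qquad\norm{R^K-R(1)}\leq C\sigma_K,\qquad\norm{(R^K)'}\leq Cm(K).
\end{equation}

\emph{Step 1: there is $0<a\leq1/32$ such that $|w^K|\geq c\sigma_K$ on
$|z|\leq e^{a/K}$ for all large $K$.}

Suppose first that $|1-z|\leq1/(8K)$, or that $|z|\leq1$ and $|1-z|\leq1/(2K)$. Then
$|z^i-1|\leq1/2$ for $i<K$. Since $w^K=(1-z)\sum_{i=0}^{K-1}\Fb(i)z^i$, we obtain
$|w^K|\geq|1-z|m(K)/2=\sigma_K/2$.

If $z\in A_N$ with $N<K$, apply Lemma \ref{pointwise} to the truncated
distribution, which has the same $\Fb(N)$, $\mu(N)$ and $m(N)$. With
\eqref{regular}, it gives $|w^K|\geq c/\Lambda_N\geq c\epsilon_N\geq c\sigma_K$. On
$A_*$, we have $|w^K|\geq c$ for large $K$, since $w^K\to w$ uniformly. This
covers $\overline\D$.

Finally, let $1<|z|\leq e^{a/K}$ with $|1-z|>1/(8K)$, and put $z'=z/|z|$. Then
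$|z-z'|\leq2a/K\leq|1-z|/2$, so $\sigma_K(z')\geq\sigma_K(z)/2$. Moreover
\[
|w^K(z)-w^K(z')|\leq2ea\,m(K)/K\leq16ea\,\sigma_K(z).
\]
It remains to take $a$ small enough.

\emph{Step 2: there is $K_0$ such that, for $K\geq K_0$, $|z|\leq e^{a/K}$ and
$z\neq1$, the operator $T^K(z)$ exists and}
\begin{equation}\label{truncbounds}
\norm{T^K}+\norm{V^K}\leq C/\sigma_K,\qquad\norm{E^K}\leq C.
\end{equation}
In a neighborhood of $1$ independent of $K$, this is Lemma \ref{schur} with
$\delta=C\sigma_K$, which applies by \eqref{upper} and Step 1. Outside it,
$\sigma_K\geq c$, so $V^K$ is bounded. There, with $z'=z/\max(1,|z|)$,
\[
\norm{R^K(z)-R(z')}\leq C\epsilon_K+2\sum_{k>K}\norm{R_k}\xrightarrow[K\to\infty]{}0.
\]
For large $K$ the point $z'$ stays away from $1$, so $T^K$ is bounded by
aperiodicity.

\emph{Step 3: let $K\geq K_0$ and $\Psi^H=T^{2K}HT^K-V^{2K}HV^K$, with
$\Psi^H_j=0$ for $j<0$. There is an operator $\Psi^H_\infty$ such that}
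\begin{equation}\label{psi}
\norm{\Psi^H_j-\Psi^H_\infty}\leq C\norm He^{-aj/(2K)}\qquad\text{for all }j\in\mathbb Z.
\end{equation}
We may take $\norm H=1$ and drop $H$ from the notation. Let $r=e^{a/(2K)}$. The
function $\Psi$ is holomorphic near every point $z\neq1$ of the disc $|z|\leq r$.
By \eqref{truncbounds} and the computation \eqref{phiprime},
\[
\norm\Psi\leq C/\sigma_K,\qquad
\norm{\Psi'}\leq C\left(\norm{(R^K)'}+\norm{(R^{2K})'}\right)/\sigma_K^2.
\]
For $1\leq j\leq K$, Lemma \ref{poisson} for the truncated distribution gives
\[
\av{\sigma_K^{-2}}_j\leq16\av{|U^K|^2}_j\leq32/\epsilon_j.
\]
With \eqref{cauchy}, \eqref{derivative} and \eqref{regular}, this yields
$\norm{\Psi_j}\leq C$ for all $j\leq K$.

If $z=re^{i\theta}$ and $z'=e^{-1/K+i\theta}$, then $|1-z'|\leq(1+4/a)|1-z|$, so
$\sigma_K(z')\leq C\sigma_K(z)$. The mean of $\norm{\Psi'}$ on $|z|=r$ is therefore
at most $Cm(K)/\epsilon_K=CK$. Now $\Psi$ has at most a simple pole at $1$. Write
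its polar part as $\Psi_\infty/(1-z)$. By the residue theorem, for $j\geq1$,
\[
j(\Psi_j-\Psi_\infty)=\frac1{2i\pi}\int_{|z|=r}\Psi'(z)z^{-j}\dd z.
\]
Hence $\norm{\Psi_j-\Psi_\infty}\leq C(K/j)r^{-j}$, which gives \eqref{psi} for
$j\geq K$. Taking $j=K$ shows that $\norm{\Psi_\infty}\leq C$, and \eqref{psi}
follows for $j\leq K$ as well.

\emph{Step 4: summation over $K$.}
The resolvent identity $T^{2K}-T^K=T^{2K}(R^{2K}-R^K)T^K$ also holds with $V$ in
place of $T$. Thus
\[
E^{2K}-E^K=\sum_{k>K}\bigl(z^{\min(k,2K)}-z^K\bigr)\Psi^{R_k}.
\]
In the $n$-th coefficient the operators $\Psi_\infty^{R_k}$ cancel, and
\eqref{psi} gives
\[
\norm{E^{2K}_n-E^K_n}\leq Ce^{-an/(2K)}\sum_{k>K}\norm{R_k}.
\]
For $K>n$ we have $E^K_n=E_n$. By \eqref{truncbounds}, the singularity of
$E^{K_0}$ at $1$ is removable, so $\|E_n^{K_0}\|\leq Ce^{-an/K_0}$. Summing over the
powers of two $K_0\leq K\leq n$, we get
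\[
\norm{E_n}\leq Ce^{-an/K_0}+C\sum_k\norm{R_k}\sum_{K\leq\min(k,n)}e^{-an/(2K)}.
\]
Since $n/K\geq1$, the inner sum is at most a constant times its largest term,
hence at most $Ce^{-an/(2k)}$. As some $R_k$ is nonzero, the theorem follows
with $c=a/(2K_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc}(b)]
We repeat the argument with $\sigma_K=|1-z|$, $a=1/32$, and $m$ replaced by the
constant $1$. The last two bounds of \eqref{upper} are then clear. Put
$\chi(z)=(1-z)\sum_{j=0}^L\Fb(j)(1-z^j)$, and redefine $U=1/(w+\chi)$ and
$U^K=1/(w^K+\chi)$. Then $U$ is the series in the statement. For $K>L$ and
$|z|\leq e^{1/K}$,
\[
|w^K+\chi|=|1-z|\,\Bigl|\sum_{j=0}^L\Fb(j)+\sum_{L<j<K}\Fb(j)z^j\Bigr|
\geq\frac{|\mu_\infty|}2|1-z|.
\]
This replaces Step 1. Since $\chi=O(|1-z|^2)$, there is a neighborhood of $1$,
independent of $K$, where $|w^K|\geq c|1-z|$ and $1/w^K-U^K$ is bounded. So Step 2
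holds. In Step 3, $(V^K)'$ has the extra term $-\chi'(U^K)^2P=O(1/|1-z|)$, and
likewise for $(V^{2K})'$. Hence $\norm{\Psi'}\leq C/|1-z|^2$ still holds, and
Lemma \ref{poisson} is replaced by $\av{|1-z|^{-2}}_j=(1-e^{-2/j})^{-1}\leq2j$.
Step 4 is unchanged, because $\chi$ does not depend on $K$.
\end{proof}

\subsection{Polynomial tails}

\begin{proof}[Proof of Theorem \ref{main}]
If $\beta\geq1$, then
$\sum_k\norm{R_k}\min(k,n)\leq C\mu(n)+Cn^{1-\beta}\leq C\mu(n)$. Theorem
\ref{trunc}(a) gives
\[
\norm{E_n}\leq C\sum_{k>n}\norm{R_k}+C\sum_{i\geq0}e^{-c2^i}\sum_{k>n/2^{i+1}}\norm{R_k}
=O(1/n^\beta).
\]
The same bound follows for $T_nQ=E_nQ$ and $QT_n=QE_n$.

If $\beta<1$, then $\mu(n)\leq m(n)\leq Cn^{1-\beta}$, and Theorem \ref{general} gives
the bounds on $T_nQ$ and $QT_n$. Moreover $m(k)/\mu(k)^2=o(k^{1-\beta})$, since either
$\mu(k)\to\infty$ or $m$ is bounded. For every $\eta>0$ there is thus $C_\eta$ with
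$m(k)/\mu(k)^2\leq\max(C_\eta,\eta k^{1-\beta})$ for all $k$. As
$\min(xk^{1-\beta},1/k)\leq x^{1/(2-\beta)}$ for $x>0$, we get
\[
\norm{E_n}\leq C\epsilon_n\Gamma_n\leq
C\max\left(C_\eta\epsilon_n,(\eta\epsilon_n)^{1/(2-\beta)}\right).
\]
Since $\epsilon_n=O(1/n^\beta)$ and $\eta$ is arbitrary,
$\norm{E_n}=o(1/n^{\beta/(2-\beta)})$.
\end{proof}

\section{Application to Markov maps}\label{sec_markov}

We use the terminology of \cite[Section 6]{gouezel}. Let $\tau:X\to X$ be a
conservative, topologically mixing Markov map preserving a $\sigma$-finite
measure $\nu$. Let $Y$ be a union of partition elements with $\nu(Y)=1$, and
let $\phi$ be the first return time to $Y$. Assume that the induced map has the
big image property and that the logarithm of its Jacobian is locally H\"older
continuous. Let $\boL$ be the corresponding space of bounded H\"older functions
on $Y$, whose norm dominates the supremum norm. With $\widehat\tau$ the transfer
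operator, put
\[
T_nv=1_Y\widehat\tau^{\,n}(1_Yv),\qquad R_nv=1_Y\widehat\tau^{\,n}(1_{\{\phi=n\}}v).
\]
These operators satisfy Hypotheses 1--4 on $\boL$, with $Pv=\int_Yv\dd\nu$ and
$f_n=\nu[\phi=n]$. This is proved in \cite[Section 6.3]{gouezel}, where the
finiteness of $\nu(X)$ is needed only for the further computation of
$PR'(1)P$. For infinite measures, see also \cite[Section 11]{MT}.

\begin{cor}\label{cor_markov}
For $v\in\boL$ and $g\in L^1(\nu)$, both supported in $Y$, and for $n\geq1$,
\[
\left|\int v\cdot g\circ\tau^n\dd\nu-u_n\int v\dd\nu\int g\dd\nu\right|
\leq C\,\Gamma_n\frac{\mu(n)}n\norm v_\boL\norm g_1.
\]
The factor $\Gamma_n$ can be omitted if $\int v=0$ or $\int g=0$.

If $\nu[\phi>n]=O(1/n^\beta)$ for some $\beta>0$, the left side is $O(1/n^\beta)$
whenever $\beta\geq1$, $\int v=0$ or $\int g=0$. In the remaining case it is
$o(1/n^{\beta/(2-\beta)})$.
\end{cor}
\begin{proof}
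The quantity to be estimated is $\int g\,E_nv$. It equals $\int g\,T_nQv$ if
$\int v=0$, and $\int g\,QT_nv$ if $\int g=0$. Apply Theorems \ref{general} and
\ref{main}.
\end{proof}

\section{Specific maps for which the bounds are attained}\label{sec_examples}

\subsection{Towers over a Markov chain}

Call a probability distribution $(f_k)_{k\geq1}$ \emph{admissible} if
$f_1,f_2,f_3\geq1/4$. We identify distributions with their generating
functions. Put $b(z)=\sum b_kz^k=(z-z^2)/10$.

Given an admissible $f$, consider the letters $(s,k,s')$ with $s,s'\in\{-1,1\}$
and $f_k>0$, and give them the positive weights
\[
\gamma(s,k,s')=\tfrac12\bigl(f_k+(s+s')b_k\bigr).
\]
Let $Y$ be the set of one-sided sequences of letters in which each letter starts
with the sign that ends the preceding one. Since $\sum_k\gamma(s,k,s')=1/2$, the
formula $\nu[a_0,\ldots,a_n]=\frac12\prod\gamma(a_i)$ defines a shift-invariant
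Markov probability measure on $Y$. If $y$ starts with $(s,k,s')$, put $s(y)=s$
and $\phi(y)=k$.

Let $\tau$ be the tower map of height $\phi$ over the shift. It is an irreducible
Markov map, and it is topologically mixing because the letter $(1,1,1)$ can
follow itself. The induced map on $Y$ is the shift. Its images have measure
$1/2$, and its Jacobian is constant on each partition element. So Section
\ref{sec_markov} applies, and $\nu[\phi=k]=f_k$.

The operator $R_k$ is given by
\[
R_kv(y)=\sum_{s_0=\pm1}\gamma(s_0,k,s(y))\,v\bigl((s_0,k,s(y))y\bigr).
\]
Hence $R(z)1=f(z)+b(z)s$ and $R(z)s=b(z)$. Writing
\[
t(z)=\sum t_nz^n=\frac1{1-f(z)-b(z)^2},
\]
we find $T(z)1=t(1+bs)$ and $T(z)s=s+bt(1+bs)$. As $\int s=0$, this gives for
$n\geq2$
\begin{equation}\label{entries}
\int E_n1=t_n-u_n,\qquad
\int T_nQs=\int s\,QT_n1=\frac{t_{n-1}-t_{n-2}}{10}.
\end{equation}

\subsection{The exponent $\beta$}

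\begin{proof}[Proof of Theorem \ref{optimal}, part 1]
Choose $j_0\geq1$ with $S=\sum_{j\geq j_0}4^{-j\beta}\leq1/4$. Put $f_1=1/2-S$ and
$f_2=f_3=1/4$. For $j=j_0,j_0+1,\ldots$ in turn, we place an atom of mass
$4^{-j\beta}$ either at $4^j$ or at $2\cdot4^j$. Whatever the choices,
$\Fb(n)\asymp1/n^\beta$.

The earlier choices determine $t_{4^j-1}$. The two possibilities for the $j$-th
atom give values of $t_{4^j}$ which differ by $4^{-j\beta}$, and later choices do
not affect them. So we can ensure that $|t_{4^j}-t_{4^j-1}|\geq4^{-j\beta}/2$ for
all $j$. We conclude by \eqref{entries} and $T_nQ=E_nQ$.
\end{proof}

\subsection{The exponent $\beta/(2-\beta)$}

We add atoms in pairs. The first one, at $N$, makes $1-f$ very small near
$e^{2i\pi/N}$, where the effect of the correction $b^2$ is then magnified. The
second one carries this effect to a much later time.

\begin{lem}\label{twoatoms}
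Let $0<\beta<1$, and let $g$ be an admissible distribution with finite support
and $g_1>1/4$. For an integer $N$, put $p=N^{-\beta}$, $q=N^{\beta-2}$ and
$M=\lfloor q^{-1/\beta}\rfloor$. There is $c>0$ such that, for all large $N$,
one of the two admissible distributions
\[
f(z)=g(z)+p(z^N-z)+q(z^{M'}-z),\qquad M'\in\{M,2M\},
\]
satisfies $|t_n-u_n|\geq c/N$ for some $n\in[M,2M)$.
\end{lem}
\begin{proof}
Constants may depend on $g$ and $\beta$. Put
\[
W=1-g-p(z^N-z)+qz,\qquad D=\sum d_jz^j=(W-b^2)^{-2}-W^{-2},
\]
so that $1-f=W-qz^{M'}$. Modulo $z^{2M}$, we have
\[
(W-qz^M)^{-1}-(W-qz^{2M})^{-1}=qz^MW^{-2},
\]
and the same holds with $W-b^2$ in place of $W$. For $0\leq j<M$, the two values
of $t_{M+j}-u_{M+j}$ therefore differ by $qd_j$. It suffices to prove that
$\max_{j<M}|d_j|\geq c/(qN)$.

Let $\lambda=g'(1)-p$, $\theta=2\pi p/(pN+\lambda)$ and $x=2\pi\lambda/(pN+\lambda)$.
Then $N\theta=2\pi-x$ and $px=\lambda\theta$. Moreover $\theta\sim2\pi/N$ and
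$px^2=O(1/(pN^2))=O(q)$. Thus
\[
W(e^{i\theta})=-i\lambda\theta+ipx+O(\theta^2+px^2+q)=O(q).
\]
Put $J=pN/q=N^{3-2\beta}$ and $z_0=e^{-1/J+i\theta}$. As $|W'|\leq CpN$ on
$\overline\D$, we get $|W(z_0)|\leq Cq$. On the other hand $|W(z_0)|\geq q$, since
$1-W$ has nonnegative coefficients with sum $1-q$. Finally,
$|b(z_0)^2|\asymp N^{-2}=pq=o(q)$. It follows that
\[
|D(z_0)|\sim\frac{2|b(z_0)|^2}{|W(z_0)|^3}\asymp\frac p{q^2}.
\]

By admissibility, $1-W+b^2$ also has nonnegative coefficients with sum $1-q$. So
the coefficients of $1/W$ and $1/(W-b^2)$ are renewal probabilities and lie in
$[0,1]$. This gives $|d_j|\leq j+1$. Since $M/J\sim N^{2(1-\beta)^2/\beta}$ is a
positive power of $N$, the sum $\sum_{j\geq M}|d_j|e^{-j/J}$ tends to $0$. Hence
\[
\frac{cp}{q^2}\leq\sum_{j<M}|d_j|e^{-j/J}\leq2J\max_{j<M}|d_j|.
\]
As $p/(q^2J)=1/(qN)$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}, part 2]
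Start from $g=z/2+z^2/4+z^3/4$, and apply Lemma \ref{twoatoms} repeatedly. At
each stage, take $N$ larger than twice the degree of the current distribution,
and so large that $M\geq2N$, that the mass at $1$ stays above $1/4$, and that
$\delta_n<c/2$ for all $n\geq M$. Since $n^{\beta/(2-\beta)}\geq N/2$ for $n\geq M$,
the lemma gives a new time $n$ with
\begin{equation}\label{strict}
|t_n-u_n|>\delta_n/n^{\beta/(2-\beta)}.
\end{equation}
For fixed $n$, the difference $t_n-u_n$ is a polynomial in $f_1,\ldots,f_n$. So,
by taking $N$ large enough, we also preserve the finitely many inequalities
\eqref{strict} obtained at earlier stages.

The distributions converge in $\ell^1$ to an admissible $f$, which satisfies
\eqref{strict}, with $\geq$ in place of $>$, for infinitely many $n$. Beyond
$k=3$, each point of its support is at least twice the preceding one, and
$f_k\leq(2/k)^\beta$. Hence $\Fb(n)=O(1/n^\beta)$. Finally,
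$\norm{E_n}\geq|t_n-u_n|$ by \eqref{entries}.
\end{proof}

\subsection{An example without domination}\label{sec_nodom}

Let $1/2\leq\beta<1$, $\boL=\C^2$ and
\[
R(z)=\begin{pmatrix}z&z(1-z)^\beta/2\\z(1-z)^\beta/2&0\end{pmatrix}.
\]
Then $\det(I-R(z))=(1-z)(1-y(z))$, where $y(z)=z^2(1-z)^{2\beta-1}/4$ has modulus at
most $1/2$. So Hypotheses 1--3 hold, $\sum_{k>n}\norm{R_k}=O(1/n^\beta)$, and
$f(z)=z$ is a probability generating function. The upper left entry of $E(z)$
is $y/((1-z)(1-y))$, which is of order $(1-z)^{2\beta-2}$ as $z$ increases to $1$.
Hence $\norm{E_n}$ is not $o(1/n^{2\beta-1})$. As $2\beta-1<\beta/(2-\beta)$, the
conclusion of Theorem \ref{main} fails. The example with $\beta=1/2$, in which
$E_n$ does not even tend to $0$, also covers all smaller exponents.

\begin{thebibliography}{Gou04b}

\bibitem[CD19]{CD}
F.~Caravenna and R.~Doney.
Local large deviations and the strong renewal theorem.
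\emph{Electron. J. Probab.} 24, 2019. arXiv:1612.07635.

\bibitem[Don23]{doney}
R.~Doney.
Local behaviour of the remainder in renewal theory. arXiv:2301.09593.

\bibitem[GT17]{GT}
A.~Gomilko and Yu.~Tomilov.
On the problem by Erd\"os--de Bruijn--Kingman on regularity of reciprocals for
exponential series. arXiv:1701.04357.

\bibitem[Gou04a]{gouezel}
S.~Gou\"ezel.
Sharp polynomial estimates for the decay of correlations.
\emph{Israel J. Math.} 139:29--65, 2004. Numbering as in arXiv:math/0202147.

\bibitem[Gou04b]{thesis}
S.~Gou\"ezel.
\emph{Vitesse de d\'ecorr\'elation et th\'eor\`emes limites pour les applications
non uniform\'ement dilatantes}. PhD thesis, Orsay, 2004.

\bibitem[Gou11]{gouezel11}
S.~Gou\"ezel.
Correlation asymptotics from large deviations in dynamical systems with
infinite measure. \emph{Colloq. Math.} 125:193--212, 2011.

\bibitem[Mel09]{melbourne}
I.~Melbourne.
Decay of correlations for slowly mixing flows.
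\emph{Proc. London Math. Soc.} 98:163--190, 2009.

\bibitem[MT12]{MT}
I.~Melbourne and D.~Terhesiu.
Operator renewal theory and mixing rates for dynamical systems with infinite
measure. \emph{Invent. Math.} 189:61--110, 2012.

\bibitem[MT14]{MT14}
I.~Melbourne and D.~Terhesiu.
Decay of correlations for nonuniformly expanding systems with general return
times. \emph{Ergodic Theory Dynam. Systems} 34:893--918, 2014.

\bibitem[Sar02]{sarig}
O.~Sarig.
Subexponential decay of correlations. \emph{Invent. Math.} 150:629--653, 2002.

\bibitem[Ter15]{T15}
D.~Terhesiu.
Improved mixing rates for infinite measure-preserving systems.
\emph{Ergodic Theory Dynam. Systems} 35:585--614, 2015.

\bibitem[Ter16]{T16}
D.~Terhesiu.
Mixing rates for intermittent maps of high exponent.
\emph{Probab. Theory Related Fields} 166:1025--1060, 2016.

\end{thebibliography}
\end{document}
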